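\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage[left=2.6cm,right=2.6cm,top=2.6cm,bottom=2.6cm]{geometry}

\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\FPC}{\mathrm{FPC}}
\newcommand{\PT}{\mathrm{P}}
\newcommand{\UP}{\mathrm{UP}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\RP}{\mathrm{RP}}

\title{Bounded Weisfeiler--Leman dimension and capturing polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}


\newtheorem*{theo1}{Theorem 1}
\newtheorem*{theo2}{Theorem 2}
\newtheorem*{ques}{Question}
\newtheorem{lemm}{Lemma}[section]

\begin{document}

\begin{abstract}
Unless $\PT=\UP$, there is a class of graphs of Weisfeiler--Leman dimension~$2$, recognizable and canonizable in polynomial time, on which fixed-point logic with counting does not capture polynomial time. The assumption is also necessary.
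\\
\\
\textbf{Keywords}: Weisfeiler--Leman dimension, counting logics, canonization.
\\
\textbf{MSC}: 68Q19, 05C60, 03C13.
\end{abstract}

\maketitle

\section{Introduction}

Let $C^k$ be the first-order logic with counting quantifiers and $k$ variables. Two structures are \emph{$C^k$-equivalent} if they satisfy the same sentences of $C^k$. The \emph{Weisfeiler--Leman dimension} (\emph{WL-dimension}) of a finite graph $\Gamma$ is the least $k\geq 1$ such that every graph $C^{k+1}$-equivalent to $\Gamma$ is isomorphic to $\Gamma$. Equivalently, the $k$-dimensional Weisfeiler--Leman algorithm distinguishes $\Gamma$ from all other graphs~\cite{CFI}.

The \emph{fixed-point logic with counting} $\FPC$ extends first-order logic by a sort of numbers, counting terms, and inflationary fixed points. It \emph{captures polynomial time} on a class $\mathcal{K}$ of graphs if every isomorphism invariant property of graphs decidable in polynomial time coincides on $\mathcal{K}$ with a property defined by an $\FPC$-sentence. The monographs~\cite{Gr2,Ot} contain the background on both logics.

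These two notions usually go together. Classes with an excluded minor~\cite{Gr2} and classes of bounded rank width~\cite{GN} have bounded WL-dimension, and $\FPC$ captures polynomial time on them. The graphs of Cai, F\"urer, and Immerman~\cite{CFI} violate both properties. However, a bound on the WL-dimension gives only a definable isomorphism test, whereas the capturing theorems are proved by defining an ordered copy of the graph. The latter has been done for each class separately, with the help of its structure theory. This leads to the following question.

\begin{ques}
Does $\FPC$ capture polynomial time on every class of graphs of bounded WL-dimension?
\end{ques}

The question is closely related to the inversion problem of Otto~\cite[Chapter~6]{Ot}, which asks for an efficient reconstruction of a structure from a description of its $C^k$-equivalence class. Otto solved this problem for $k=2$~\cite[Chapter~7]{Ot}, so the answer is positive for WL-dimension~$1$. For three variables without counting, Grohe~\cite{Gr1} proved that canonical representatives of the equivalence classes cannot be computed in polynomial time unless $\NP\subseteq \PT/\mathrm{poly}$. In the opposite direction, Lichter and Schweitzer~\cite{LS} showed that in choiceless polynomial time with witnessed symmetric choice, a definable isomorphism test does yield a definable canonization on classes closed under individualization of vertices.

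We show that the answer is negative already for WL-dimension~$2$ unless $\PT=\UP$. Here $\UP$ is the class of problems in $\NP$ that have a verifier accepting at most one witness for each input. The inequality $\PT\neq \UP$ is equivalent to the existence of worst-case injective one-way functions~\cite{GS}, and it holds if integers cannot be factored in polynomial time.

All classes of graphs below are closed under isomorphisms. Let us call a class \emph{tractable} if membership in it can be tested in polynomial time and its graphs have a canonical form computable in polynomial time. For such classes, the assumption is exactly the right one.

\begin{theo1}
The following statements are equivalent.
\\
$(1)$ $\PT=\UP$.
\\
$(2)$ $\FPC$ captures polynomial time on every tractable class of graphs of bounded WL-dimension.
\\
$(3)$ $\FPC$ captures polynomial time on every tractable class of graphs of WL-dimension at most~$2$.
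\end{theo1}

The next theorem deals with arbitrary classes. Its first part shows that an unconditional negative answer would separate $\PT$ from $\NP$.

\begin{theo2}
If $\PT=\NP$ then $\FPC$ captures polynomial time on every class of graphs of bounded WL-dimension. If $\FPC$ captures polynomial time on the class of all graphs of WL-dimension at most~$2$ then $\NP=\RP$.
\end{theo2}

Our graphs store a solution of a system of quadratic equations over the field of order~$2$. Each coordinate of the solution is hidden as a global parity. This is the idea of~\cite{CFI}, in the rigid form that goes back to the multipedes of Gurevich and Shelah~\cite{GuS}. Over these parities we place a second layer, modeled on the cup product, which can be glued from its local pieces only if the equations hold. So a system with a unique solution gives a graph of WL-dimension at most~$2$. At the same time, any fixed $\FPC$-sentence can be evaluated on a suitable such graph without knowing the solution.

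We note that the WL-dimension is bounded here for the graphs themselves and not for all their vertex colorings. Our negative results do not cover classes satisfying this stronger condition.

\section{Construction}

We first build a relational structure from a system of equations and then turn it into a graph. Throughout the paper, $\F$ is the field of order~$2$.

A \emph{system} $\Phi$ consists of a number $n$ and a finite ordered set $S$ of \emph{constraints}. A constraint $s\in S$ is given by a nonempty set $I_s\subseteq\{1,\ldots,n\}$ of size at most~$4$ and a bilinear form $B_s$ on $\F^{I_s}$. We also apply $B_s$ to vectors from $\F^n$, ignoring the coordinates outside $I_s$. A \emph{solution} of $\Phi$ is a vector $\xi\in\F^n$ such that
$$\xi_1=1~\text{and}~B_s(\xi,\xi)=0~\text{for every}~s\in S.$$
In the code of $\Phi$, the number $n$ is written in unary.

\subsection{Relational structure}

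Let $q$ be an odd prime. Remove one point from the projective plane over the field of order $q$. Denote by $P$ the set of the remaining points and by $L$ the set of all lines, regarded as subsets of $P$. Then $|L|=|P|+1$, each line has at least $q$ points, and distinct lines have at most one common point. Fix a line $\ell_0$. Let $D$ be the $L\times P$ incidence matrix over $\F$.

\begin{lemm}\label{plane}
The matrix $D$ has the following properties.
\\
$(1)$ The map $x\mapsto Dx$ is injective, and its image consists of all vectors with zero sum.
\\
$(2)$ An $L\times L$ matrix $W$ can be written as $bD^T+Dc$ if and only if the sum of its entries is zero.
\\
$(3)$ If $bD^T+Dc=0$ then $b=D\gamma$ and $c=\gamma D^T$ for some $P\times P$ matrix $\gamma$.
\end{lemm}

\begin{proof}
Each point lies on $q+1$ lines and this number is even. So $Dx$ always has zero sum. Suppose that $Dx=0$, and extend $x$ by zero to the removed point. Adding the equations for all lines through a point $p$ of the plane, we see that $x_p$ equals the sum of all coordinates of $x$. Hence $x$ is constant, and therefore $x=0$. Since $|L|=|P|+1$, Statement~1 follows.

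By Statement~1, there is an invertible matrix $M$ whose last row consists of ones and such that $MD$ is the identity matrix with a zero row appended. Let $b_2$ be the last row of $Mb$ and $b_1$ the rest of this matrix. Let $c_2$ be the last column of $cM^T$ and $c_1$ the rest of this matrix. Then
$$M(bD^T+Dc)M^T=\begin{pmatrix} b_1+c_1 & c_2\\ b_2 & 0\end{pmatrix}.$$
The lower right entry of $MWM^T$ is the sum of the entries of $W$. This gives Statement~2, and Statement~3 holds with $\gamma=b_1=c_1$.
\end{proof}

Fix a system $\Phi$. A \emph{parameter} $d$ is a collection of elements
$$a_{i\ell},~b_s(\ell,r),~c_s(p,m)\in\F\qquad (1\leq i\leq n,~s\in S,~\ell,m\in L,~p,r\in P)$$
such that $a_{1\ell}=1$ if and only if $\ell=\ell_0$. Put $a_{\ell}=(a_{i\ell})_i\in\F^n$ and $\xi(d)=\sum_{\ell\in L}a_{\ell}$. We say that $d$ is \emph{admissible at} $s$ if
$$B_s(a_{\ell},a_m)=\sum_{r\in m}b_s(\ell,r)+\sum_{p\in\ell}c_s(p,m)\eqno(1)$$
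for all $\ell,m\in L$, and \emph{admissible} if it is admissible at every $s\in S$.

\begin{lemm}\label{exist}
If $d$ is admissible then $\xi(d)$ is a solution of $\Phi$. Conversely, given $\xi\in\F^n$ with $\xi_1=1$, one can find in time polynomial in $q$ and the size of $\Phi$ a parameter $d$ with $\xi(d)=\xi$ that is admissible at every $s$ for which $B_s(\xi,\xi)=0$.
\end{lemm}

\begin{proof}
The right-hand sides of Eq.~(1) form the matrix $b_sD^T+Dc_s$, and the sum of the left-hand sides is $B_s(\xi(d),\xi(d))$. So both claims follow from Statement~2 of Lemma~\ref{plane}. For the second one, take $a_{\ell_0}=\xi$ and $a_{\ell}=0$ for $\ell\neq\ell_0$, and solve the linear equations for $b_s$ and $c_s$.
\end{proof}

A \emph{flat} is a line or a one-element subset of $P$; the latter is identified with a point. Given a parameter $d$, we define a structure $\A(d)$. Its universe is the disjoint union of the following sets, called \emph{fibers}.

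For $1\leq i\leq n$ and a flat $U$, the fiber with \emph{index} $(i,U)$ is $X_{i,U}=\F^U$ if $U$ is a point, and
$$X_{i,U}=\Big\{x\in\F^U:~\sum_{p\in U}x_p=a_{iU}\Big\}$$
if $U$ is a line.

For $s\in S$ and flats $U,V$, the fiber $Y_{s,U,V}$ with index $(s,U,V)$ consists of triples of matrices $x\in\F^{I_s\times U}$, $y\in\F^{I_s\times V}$, $z\in\F^{U\times V}$. We write $x_p$ and $y_r$ for the columns of $x$ and $y$. A triple $(x,y,z)$ belongs to $Y_{s,U,V}$ if the $i$th rows of $x$ and $y$ lie in $X_{i,U}$ and $X_{i,V}$ respectively for all $i\in I_s$, and
$$\sum_{p\in U}z_{pr}=B_s(a_U,y_r)+b_s(U,r)~\text{for all}~r\in V,~\text{if}~U~\text{is a line},\eqno(2)$$
$$\sum_{r\in V}z_{pr}=c_s(p,V)~\text{for all}~p\in U,~\text{if}~V~\text{is a line}.\eqno(3)$$
If $d$ is admissible at $s$ then $Y_{s,U,V}$ is nonempty. Indeed, when both flats are lines, Eq.~(1) says that the prescribed column sums and row sums of $z$ have the same total.

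Finally, there is a one-element fiber for each position in the binary code of $(\Phi,q)$.

The structure $\A(d)$ has a total preorder whose classes are the fibers, listed in a fixed order of their indices with the positions of the code first. It also has five binary relations.
\\
\\
$(E_1)$ joins each element of $X_{i,U}$ to its restrictions in $X_{i,U'}$, and each element of $Y_{s,U,V}$ to its restrictions in $Y_{s,U',V'}$, for all flats $U'\subseteq U$ and $V'\subseteq V$.
\\
$(E_2)$ joins $(x,y,z)\in Y_{s,U,V}$ to the $i$th row of $x$ in $X_{i,U}$, for all $i\in I_s$.
\\
$(E_3)$ joins $(x,y,z)\in Y_{s,U,V}$ to the $i$th row of $y$ in $X_{i,V}$, for all $i\in I_s$.
\\
$(E_4)$ joins $(x,y,z)$ to $(x',y',z+B_s(x,y+y'))$ inside $Y_{s,p,r}$, for all $p,r\in P$ and $x',y'\in\F^{I_s}$.
\\
$(E_5)$ consists of loops at the zeros of the fibers $X_{1,p}$, $p\in P$, and at the positions where the code of $(\Phi,q)$ has the digit~$1$.
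\\

Let $\langle\kappa\rangle$ be the set consisting of an index $\kappa$ and the indices of all fibers that can be reached from the fiber $\kappa$ along these relations. Thus $\langle(s,U,V)\rangle$ consists of all $(s,U',V')$, $(i,U')$, and $(i,V')$ with $U'\subseteq U$, $V'\subseteq V$, and $i\in I_s$. A union of sets of the form $\langle\kappa\rangle$ is said to be \emph{closed}. For a closed set $\mathcal{C}$, denote by $\A(d)_{\mathcal{C}}$ the substructure induced on the fibers with indices in $\mathcal{C}$.

An index and its fiber are \emph{basic} if the index involves no lines. The substructure $\A_0$ induced on the basic fibers does not depend on $d$. An element of any fiber is determined by its restrictions to basic fibers.

Let $\alpha_{ip},\gamma_s(p,r)\in\F$, where $\alpha_{1p}=0$ for all $p$, and put $\alpha_p=(\alpha_{ip})_i$. The \emph{shift} by $(\alpha,\gamma)$ adds $\alpha_{ip}$ to the $p$th coordinate of each element of $X_{i,U}$, acts on triples by
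$$x_p\mapsto x_p+\alpha_p,\qquad y_r\mapsto y_r+\alpha_r,\qquad z_{pr}\mapsto z_{pr}+B_s(\alpha_p,y_r)+\gamma_s(p,r),$$
and fixes the positions of the code. Substitution shows that it turns the equations of the fibers for $d$ into those for the parameter $\tilde d$ given by
$$\tilde a_{i\ell}=a_{i\ell}+\sum_{p\in\ell}\alpha_{ip},\eqno(4)$$
$$\tilde b_s(\ell,r)=b_s(\ell,r)+B_s(\tilde a_{\ell},\alpha_r)+\sum_{p\in\ell}\gamma_s(p,r),\eqno(5)$$
$$\tilde c_s(p,m)=c_s(p,m)+B_s(\alpha_p,a_m)+\sum_{r\in m}\gamma_s(p,r).\eqno(6)$$
The shift preserves $E_1,\ldots,E_5$, so it is an isomorphism from $\A(d)$ to $\A(\tilde d)$. From Eq.~(4) we obtain
$$\sum_{r\in m}B_s(\tilde a_{\ell},\alpha_r)+\sum_{p\in\ell}B_s(\alpha_p,a_m)=B_s(\tilde a_{\ell},\tilde a_m)+B_s(a_{\ell},a_m).\eqno(7)$$
Hence $\tilde d$ is admissible whenever $d$ is.

\begin{lemm}\label{shift}
Let $\mathcal{C}$ be a closed set, and let $d$ and $\tilde d$ be parameters admissible at all constraints occurring in $\mathcal{C}$. Then the isomorphisms from $\A(d)_{\mathcal{C}}$ to $\A(\tilde d)_{\mathcal{C}}$ are exactly the shifts by those $(\alpha,\gamma)$, defined on the basic indices of $\mathcal{C}$, that satisfy Eqs.~$(4)$, $(5)$, and~$(6)$ for all indices $(i,\ell)$, $(s,\ell,r)$, and $(s,p,m)$ from $\mathcal{C}$ respectively.
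\end{lemm}

\begin{proof}
Such shifts are isomorphisms by the above substitution. Conversely, an isomorphism $f$ respects the preorder and hence the indices. It acts on $X_{i,p}$ by adding some $\alpha_{ip}$, and $\alpha_{1p}=0$ because of $E_5$. Since $f$ preserves $E_2$ and $E_3$, it acts on $Y_{s,p,r}$ by
$$(x,y,z)\mapsto(x+\alpha_p,~y+\alpha_r,~z+h(x,y))$$
for some function $h$. The preservation of $E_4$ means that $h(x,y)+h(x',y')=B_s(\alpha_p,y+y')$ for all $x,y,x',y'$. So $h(x,y)+B_s(\alpha_p,y)$ is a constant, which we denote by $\gamma_s(p,r)$. Thus $f$ agrees with the shift by $(\alpha,\gamma)$ on the basic fibers. As $f$ preserves $E_1$, it agrees with this shift everywhere. The required equations hold because the fibers are nonempty.
\end{proof}

\begin{lemm}\label{iso}
Let $d$ and $\tilde d$ be admissible. Then $\A(d)\cong\A(\tilde d)$ if and only if $\xi(d)=\xi(\tilde d)$.
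\end{lemm}

\begin{proof}
By Statement~1 of Lemma~\ref{plane}, Eq.~(4) can be solved for $\alpha$ if and only if $\xi(d)=\xi(\tilde d)$, and then $\alpha_{1p}=0$ for all $p$. Together with Lemma~\ref{shift}, this proves the necessity. To prove the sufficiency, apply the shift by $(\alpha,0)$, after which $a_{\ell}=\tilde a_{\ell}$ for all $\ell$. Now Eq.~(1) gives $(b_s+\tilde b_s)D^T+D(c_s+\tilde c_s)=0$ for every $s$. Statement~3 of Lemma~\ref{plane} provides $\gamma$ such that $(0,\gamma)$ satisfies Eqs.~(5) and~(6).
\end{proof}

\subsection{Graph}

Let $\A$ be a finite structure with a total preorder and binary relations $E_1,\ldots,E_5$. The simple graph $\Gamma(\A)$ is obtained from the universe of $\A$ as follows. For every $j$ and every $(u,v)\in E_j$, add two new vertices $u',v'$ and the edges $uu'$, $u'v'$, $v'v$. Attach $2j$ leaves to $u'$ and $2j+1$ leaves to $v'$. Finally, attach $11+h$ leaves to each element of the $h$th class of the preorder.

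\begin{lemm}\label{graph}
The map $\A\mapsto\Gamma(\A)$ has the following properties.
\\
$(1)$ The graph $\Gamma(\A)$ determines $\A$ up to isomorphism. One can test in polynomial time whether a graph is isomorphic to some $\Gamma(\A)$, and find $\A$ if it is.
\\
$(2)$ A graph $C^3$-equivalent to $\Gamma(\A)$ is isomorphic to $\Gamma(\B)$ for some structure $\B$ that is $C^3$-equivalent to $\A$.
\\
$(3)$ For every $\FPC$-sentence $\psi$, there is an $\FPC$-sentence $\psi'$ such that $\Gamma(\A)\models\psi$ if and only if $\A\models\psi'$.
\end{lemm}

\begin{proof}
Define the \emph{kind} of a vertex that is not a leaf to be the number of leaves adjacent to it. The universe, the preorder, and the relations of $\A$ can be read from the kinds and the edges. This gives Statement~1.

Each kind is definable in $C^2$. So the following facts about $\Gamma(\A)$ are expressible in $C^3$. Every vertex either has one of the kinds occurring in $\Gamma(\A)$ or is a leaf attached to such a vertex. Each of these kinds occurs. Vertices of kinds at least~$12$ are pairwise nonadjacent. For $j\leq 5$, a vertex of one of the kinds $2j$, $2j+1$ has exactly two neighbors that are not leaves, one of the other of these kinds and one of kind at least~$12$. For any $u$ and $v$ of kinds at least~$12$, at most one neighbor of $u$ of kind $2j$ has a neighbor of kind $2j+1$ adjacent to $v$.

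A graph with these properties is isomorphic to some $\Gamma(\B)$. The universes and the relations of $\A$ and $\B$ are defined in the two graphs by the same $C^3$-formulas with at most two free variables. Substituting them into a $C^3$-sentence gives a $C^3$-sentence, which proves Statement~2.

Representing the new vertices by tuples of elements and numbers, we obtain an $\FPC$-interpretation of $\Gamma(\A)$ in $\A$. Statement~3 follows because $\FPC$ is closed under such interpretations (see~\cite{Gr2,Ot}).
\end{proof}

\section{Proof of Theorems~1 and~2}

In Lemmas~\ref{glue}--\ref{algo} we show that the structures $\A(d)$ can be recognized, both in $C^3$ and in polynomial time. In Lemmas~\ref{extend} and~\ref{eval} we show that for large $q$ they hide the vector $\xi(d)$ from a given $\FPC$-sentence.

Let $d$ be admissible. Suppose that the preorder of a structure $\B$ is total and has as many classes as that of $\A(d)$, so that the classes of $\B$ inherit the indices. We say that $\B$ is \emph{locally isomorphic} to $\A(d)$ if, for every $\kappa$, the relations $E_j$ of $\B$ lead from the class $\kappa$ only to classes in $\langle\kappa\rangle$, and $\B_{\langle\kappa\rangle}\cong\A(d)_{\langle\kappa\rangle}$.

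\begin{lemm}\label{glue}
If $\B$ is locally isomorphic to $\A(d)$ then $\B\cong\A(\tilde d)$ for an admissible parameter~$\tilde d$. Given $\B$, one can find $\tilde d$ and an isomorphism in polynomial time.
\end{lemm}

\begin{proof}
The pair $(\Phi,q)$ can be read from $\B$. Identify each class $(i,p)$ of $\B$ with $\F$, respecting $E_5$ if $i=1$. For each index $\kappa=(s,p,r)$, there is an isomorphism $\B_{\langle\kappa\rangle}\to\A(d)_{\langle\kappa\rangle}$. Composing it with a shift, we can make it agree with these identifications. Such an isomorphism can be found by a search of bounded size. Together these maps form an isomorphism $\chi$ from the substructure on the basic classes of $\B$ onto $\A_0$. The \emph{coordinates} of an element of $\B$ are the $\chi$-images of its $E_1$-successors in the basic classes.

Let $\kappa$ be an arbitrary index and $f:\A(d)_{\langle\kappa\rangle}\to\B_{\langle\kappa\rangle}$ an isomorphism. By Lemma~\ref{shift}, the map $\chi\circ f$ is a shift on the basic fibers of $\langle\kappa\rangle$. Extending its $\alpha$ and $\gamma$ by zeros, we obtain an isomorphism $g:\A(d)\to\A(d_{\kappa})$, where $d_{\kappa}$ is admissible. The isomorphism
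$$g\circ f^{-1}:\B_{\langle\kappa\rangle}\to\A(d_{\kappa})_{\langle\kappa\rangle}$$
agrees with $\chi$ on the basic classes. So it sends each element to the vector or triple given by its coordinates.

It follows that these isomorphisms agree with each other for different $\kappa$. The coordinates of any element of the class $(i,\ell)$ determine the entry $a_{i\ell}$ of $d_{\kappa}$ for all $\kappa$ with $(i,\ell)\in\langle\kappa\rangle$. By Eqs.~(2) and~(3), the same then holds for the entries $b_s(\ell,r)$ and $c_s(p,m)$ and the classes $(s,\ell,r)$ and $(s,p,m)$. Let $\tilde d$ consist of these common values. Then the coordinates define an isomorphism $\B\to\A(\tilde d)$. Eq.~(1) holds for $\tilde d$ because it holds for $d_{(s,\ell,m)}$.
\end{proof}

\begin{lemm}\label{ident}
If $\Phi$ has exactly one solution and $d$ is admissible then the WL-dimension of $\Gamma(\A(d))$ is at most~$2$.
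\end{lemm}

\begin{proof}
Let $\B$ be $C^3$-equivalent to $\A(d)$. We claim that $\B$ is locally isomorphic to $\A(d)$. The axioms of a total preorder use three variables, and the $h$th class is definable in $C^2$. So the only condition that needs a proof is $\B_{\langle\kappa\rangle}\cong\A(d)_{\langle\kappa\rangle}$.

Fix an element $u$ of the fiber $\kappa$. Call an element $v$ of $\A(d)_{\langle\kappa\rangle}$ \emph{definable} if it is the only element satisfying $\varphi_v(u,\cdot)$ for some $C^3$-formula $\varphi_v$ with two free variables. Three variables suffice for the composition of binary relations. Hence an element is definable whenever it is determined within its fiber by its relations to definable elements.

In each fiber of $\langle\kappa\rangle$, we obtain a definable element by following $E_1$, $E_2$, and $E_3$ from $u$. The fibers $X_{i,p}$ have size~$2$, so all their elements are definable. An element of $Y_{s,p,r}$ is determined by its successors under $E_2$ and $E_3$ and by whether it is an $E_4$-successor of a fixed element of this fiber. So it is definable as well. Every other element is determined by its restrictions to basic fibers. Thus all elements of $\A(d)_{\langle\kappa\rangle}$ are definable.

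Consider the statement that, for some $u$, each formula $\varphi_v(u,\cdot)$ defines exactly one element, these elements are distinct and exhaust the classes in $\langle\kappa\rangle$, and any two of them are related as in $\A(d)$. It is a $C^3$-sentence true in $\A(d)$. So it is true in $\B$, and the claim follows.

By Lemma~\ref{glue}, we have $\B\cong\A(\tilde d)$ for an admissible $\tilde d$. Both $\xi(d)$ and $\xi(\tilde d)$ are solutions of $\Phi$ by Lemma~\ref{exist}, so they are equal. Therefore $\B\cong\A(d)$ by Lemma~\ref{iso}. It remains to apply Statement~2 of Lemma~\ref{graph}.
\end{proof}

\begin{lemm}\label{algo}
One can test in polynomial time whether a graph is isomorphic to $\Gamma(\A(d))$ for some $\Phi$, $q$, and admissible $d$. If it is, then $\Phi$, $q$, $\xi(d)$, and a canonical form of the graph can be computed in polynomial time.
\end{lemm}

\begin{proof}
Recover the structure by Statement~1 of Lemma~\ref{graph} and read $(\Phi,q)$ from it. Check the number and the sizes of its classes, which depend only on $(\Phi,q)$. Run the procedure of Lemma~\ref{glue} and verify that the result is an admissible parameter together with an isomorphism. The graph has the required form if and only if all these steps succeed.

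By Lemma~\ref{iso}, the triple $(\Phi,q,\xi(d))$ is a complete isomorphism invariant. The algorithm of Lemma~\ref{exist}, applied to this triple, produces a parameter whose graph is a canonical form.
\end{proof}

\begin{lemm}\label{extend}
Let $\mathcal{C}=\langle\kappa_1\rangle\cup\ldots\cup\langle\kappa_k\rangle$, where $k\geq 0$ and $2k+1<q$, and let $\mathcal{C}'=\mathcal{C}\cup\langle\kappa\rangle$. Suppose that $d$ and $\tilde d$ are admissible at all constraints occurring in $\mathcal{C}'$. Then every isomorphism $\A(d)_{\mathcal{C}}\to\A(\tilde d)_{\mathcal{C}}$ extends to an isomorphism $\A(d)_{\mathcal{C}'}\to\A(\tilde d)_{\mathcal{C}'}$.
\end{lemm}

\begin{proof}
We may assume that $\kappa\notin\mathcal{C}$. By Lemma~\ref{shift}, the given isomorphism is a shift, and we have to extend $(\alpha,\gamma)$ so as to satisfy the new instances of Eqs.~(4)--(6).

For $i=1$, Eq.~(4) holds automatically. For each $i\neq 1$, there are at most two lines $\ell$ with $(i,\ell)\in\mathcal{C}'\setminus\mathcal{C}$, and we treat them in turn. When we come to $\ell$, the values $\alpha_{ip}$ have been assigned on a union of at most $2k+1$ flats distinct from $\ell$. These flats cover fewer than $q$ points of $\ell$. So some value on $\ell$ is still free and Eq.~(4) can be satisfied. The remaining new values of $\alpha$ are chosen arbitrarily, subject to $\alpha_{1p}=0$.

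We are done unless $\kappa=(s,U,V)$. In this case we must complete the matrix $\gamma_s$ on $U\times V$. If $U$ is a line then Eq.~(5) prescribes its column sums, and if $V$ is a line then Eq.~(6) prescribes its row sums. If both flats are points then any value will do.

Suppose that $U$ is a line. Choose $p_0\in U$ outside all flats distinct from $U$ that occur in $\kappa_1,\ldots,\kappa_k$. If the entry $(p_0,r)$ has already been assigned then $(s,U,r)\in\mathcal{C}$. So the whole column $r$ has been assigned and has the correct sum. Similarly, if $V$ is a line then choose $r_0\in V$ outside all flats distinct from $V$ that occur in $\kappa_1,\ldots,\kappa_k$. The entry $(p,r_0)$ is free unless the whole row $p$ has been assigned and has the correct sum. This settles the case when exactly one of $U$, $V$ is a line.

Let both flats be lines. The entry $(p_0,r_0)$ is free because $\kappa\notin\mathcal{C}$. Fill the free entries outside the row $p_0$ and the column $r_0$ arbitrarily. Use the free entries $(p_0,r)$ to correct the columns $r\neq r_0$, and then use the free entries $(p,r_0)$ to correct all rows. By Eq.~(7) and Eq.~(1) for $d$ and $\tilde d$, the prescribed row sums and column sums have the same total. Therefore the column $r_0$ has the correct sum too.
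\end{proof}

\begin{lemm}\label{eval}
For every $\FPC$-sentence $\psi$, there are an odd prime $q$ and a polynomial-time algorithm with the following property. Given only a system $\Phi$ that has a solution, the algorithm returns the truth value of $\psi$ in $\A(d)$, for every admissible parameter $d$.
\end{lemm}

\begin{proof}
By increasing the arities of relation variables, we may assume that no free individual variables occur as parameters of the fixed-point operators in $\psi$. Let $K\geq 2$ bound the number of element variables and all arities in $\psi$. Fix a prime $q>2K$ and put $\A=\A(d)$.

Let $\bar u$ be a tuple of $k\leq K$ elements of $\A$ from the fibers $\kappa_1,\ldots,\kappa_k$, and let $\mathcal{C}=\langle\kappa_1\rangle\cup\ldots\cup\langle\kappa_k\rangle$. The \emph{type} of $\bar u$ is the sequence of these indices together with the isomorphism class of $(\A_{\mathcal{C}},\bar u)$. It determines the atomic formulas satisfied by $\bar u$ and the types of all tuples formed from the entries of $\bar u$.

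Suppose that $\bar u$ and $\bar v$ have the same type and $k<K$. By Lemma~\ref{extend}, for every $\kappa$ some automorphism of $\A_{\mathcal{C}\cup\langle\kappa\rangle}$ maps $\bar u$ to $\bar v$. So the number of elements $w$ such that $(\bar u,w)$ has a given type depends only on the type of $\bar u$. We call these numbers the \emph{extension numbers}.

Let us show that the types and the extension numbers can be computed from $\Phi$ in polynomial time. Since $K$ and $q$ are fixed, there are polynomially many sequences of indices and each structure $\A_{\mathcal{C}}$ has bounded size. So it suffices to construct a copy of $\A_{\mathcal{C}}$. At most $K$ constraints occur in $\mathcal{C}$, and they involve at most $4K$ variables. As $\Phi$ has a solution, a search of bounded size gives a vector $\xi$ with $\xi_1=1$ satisfying these constraints. Lemma~\ref{exist} then gives a parameter $\tilde d$ admissible at them. Applying Lemma~\ref{extend} $k$ times, starting with the empty map, we obtain $\A_{\mathcal{C}}\cong\A(\tilde d)_{\mathcal{C}}$.

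The size of $\A$ is also computable from $\Phi$, and it is polynomial in the size of $\Phi$. Now we evaluate $\psi$ by induction on its structure. A relation on tuples of elements and numbers is stored as a table indexed by a type and a tuple of numbers. Atomic formulas, Boolean connectives, and operations on numbers produce such tables directly. Quantification and counting over an element variable are carried out with the extension numbers. The stages of an inflationary fixed point form an increasing sequence of such tables, so they stabilize after polynomially many steps. The table for $\psi$ is its truth value in~$\A$.
\end{proof}

Given a system $\Phi$ in $n$ variables and $j\leq n$, let $\Phi^j$ be obtained by adding a variable $\xi_{n+1}$ and the constraint $\xi_{n+1}\xi_1+\xi_j\xi_1=0$. Each solution of $\Phi$ extends uniquely to a solution of $\Phi^j$, whose last coordinate is $\xi_j$.

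Let $\mathcal{S}$ be a set of systems each of which has at most one solution. Denote by $\mathcal{K}(\mathcal{S})$ the class of all graphs isomorphic to $\Gamma(\A(d))$, where $d$ is admissible for $\Phi^j$ and $q$, for some $\Phi\in\mathcal{S}$, some $j$, and some odd prime $q$.

\begin{lemm}\label{hard}
The graphs in $\mathcal{K}(\mathcal{S})$ have WL-dimension at most~$2$, and $\mathcal{K}(\mathcal{S})$ is tractable if $\mathcal{S}\in\PT$. If $\FPC$ captures polynomial time on $\mathcal{K}(\mathcal{S})$ then some polynomial-time algorithm decides, for every $\Phi\in\mathcal{S}$, whether $\Phi$ has a solution.
\end{lemm}

\begin{proof}
The first sentence follows from Lemmas~\ref{ident} and~\ref{algo}. Consider the property of a graph to be isomorphic to some $\Gamma(\A(d))$ such that $d$ is admissible and the last coordinate of $\xi(d)$ is~$1$. It is decidable in polynomial time by Lemma~\ref{algo}. So it is defined on $\mathcal{K}(\mathcal{S})$ by an $\FPC$-sentence $\psi$. Take $\psi'$ from Statement~3 of Lemma~\ref{graph}, and take the algorithm for $\psi'$ from Lemma~\ref{eval}.

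Given $\Phi\in\mathcal{S}$, run this algorithm on $\Phi^1,\ldots,\Phi^n$, stopping it when its time bound is exceeded. If $\Phi$ has a solution then the $n$ answers are the coordinates of this solution. Hence $\Phi$ has a solution if and only if the answers form one, which is easy to check.
\end{proof}

Systems can express the satisfiability of Boolean circuits. Given a circuit with NAND gates, introduce the variable $\xi_1$ and one more variable for each input and each gate. For a gate $g$ with arguments $u$ and $v$, impose
$$\xi_u\xi_v+\xi_g\xi_1+\xi_1\xi_1=0.$$
A variable $\xi_g$ can be given a prescribed value $\varepsilon$ by the constraint $\xi_g\xi_1+\varepsilon\xi_1\xi_1=0$. In this way give the output the value~$1$. The solutions of the resulting system correspond bijectively to the satisfying assignments of the circuit.

Suppose that Statement~3 of Theorem~1 holds, and take a language in $\UP$. For a word $w$, convert the verifier into a circuit, with the witnesses padded to a fixed length. Let $\Phi_w$ be the system of this circuit in which the input $w$ is prescribed. Then $\Phi_w$ has one solution if $w$ is in the language and no solutions otherwise. Both maps $w\mapsto\Phi_w$ and $\Phi_w\mapsto w$ can be made computable in polynomial time, so the set of all $\Phi_w$ is in $\PT$. By Lemma~\ref{hard}, the language is in $\PT$. This proves the implication $(3)\Rightarrow(1)$.

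Now suppose that $\FPC$ captures polynomial time on the class of all graphs of WL-dimension at most~$2$. Apply Lemma~\ref{hard} to the set of all systems with at most one solution. We obtain a polynomial-time algorithm that accepts every Boolean formula with exactly one satisfying assignment and rejects every unsatisfiable formula. By the theorem of Valiant and Vazirani~\cite{VV}, the existence of such an algorithm implies that $\NP=\RP$. This proves the second part of Theorem~2.

The implication $(2)\Rightarrow(3)$ of Theorem~1 is trivial. The last lemma gives the implication $(1)\Rightarrow(2)$ and the first part of Theorem~2. It follows Otto's approach to capturing polynomial time by inverting invariants.

\begin{lemm}\label{easy}
Let $\mathcal{K}$ be a class of graphs of WL-dimension at most $k$. Suppose that $\PT=\NP$, or that $\PT=\UP$ and $\mathcal{K}$ is tractable. Then $\FPC$ captures polynomial time on~$\mathcal{K}$.
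\end{lemm}

\begin{proof}
We use the following result from~\cite[Chapters~3 and~4]{Ot}. One can compute in polynomial time a word $J(\Gamma)$, containing the number of vertices of $\Gamma$ in unary, such that $J(\Gamma)=J(\Delta)$ if and only if $\Gamma$ and $\Delta$ are $C^{k+1}$-equivalent. Moreover, every property of $\Gamma$ decidable in polynomial time from $J(\Gamma)$ is $\FPC$-definable.

Thus it suffices to compute a copy of $\Gamma\in\mathcal{K}$ from $J(\Gamma)$ in polynomial time. By the bound on the WL-dimension, any graph $\Delta$ with $J(\Delta)=J(\Gamma)$ is such a copy. If $\PT=\NP$ then $\Delta$ can be found in polynomial time.

Let $\PT=\UP$ and let $\mathcal{K}$ be tractable. For any word $J$, at most one graph $\Delta\in\mathcal{K}$ is equal to its canonical form and satisfies $J(\Delta)=J$. So the set of triples $(J,u,v)$ such that this graph exists and has the edge $uv$ belongs to $\UP$, and hence to $\PT$. This determines all edges of $\Delta$ in polynomial time.
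\end{proof}

\end{document}
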